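# Turing Kernelization of Counting Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Lokshtanov, Misra, Saurabh and Zehavi defined a compression of a parameterized counting problem as a polynomial-time algorithm that recovers the number of solutions from one small instance. Counting algorithms often combine many instances, and lower bounds based on cross-composition do not apply to such algorithms. We study preprocessing with polynomially many adaptive queries, and obtain results of three kinds.

**Dichotomy.** Let $\mathcal F$ be a nonempty finite set of graphs. If $\mathcal F$ contains a planar graph, then counting the $\mathcal F$-minor deletion sets of size at most $k$ admits a polynomial compression. Otherwise it admits none unless coNP $\subseteq$ NP/poly, and it admits no polynomial Turing compression unless the entire WK-hierarchy does.

**Completeness.** We prove a Toda-type theorem for kernelization. Counting minimum $(s,t)$-cuts, parameterized by the cut size, is equivalent to counting the satisfying assignments of circuits of any fixed depth $d\ge 2$, parameterized by the number of variables.

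**Algebraic Lower Bounds.** If the weighted version of one of these hard graph problems has a polynomial Turing kernel that treats the weights by ring operations, then the $n\times n$ permanent has arithmetic circuits of size $2^{O(n^\varepsilon)}$ for every $\varepsilon>0$. The adaptivity of the queries is unrestricted.

## 1 Introduction

Kernelization asks whether the hard part of an instance can be confined, in polynomial time, to an instance of size polynomial in a parameter $k$. Lokshtanov, Misra, Saurabh and Zehavi [20] extended this question to counting. Their *compression* consists of a procedure $\mathsf{reduce}$, which produces a small instance, and a procedure $\mathsf{lift}$, which turns the answer for that instance into the answer for the input. They gave polynomial compressions for #$k$-$\mathcal F$-Deletion when $\mathcal F$ consists of connected graphs, one of them planar. Under a new conjecture on SUM-cross-compositions, they excluded polynomial compressions for #$k$-Min $(s,t)$-Cut and #$k$-Odd Cycle Transversal.

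Two questions arise from this work. First, where is the boundary of compressibility? The results of [20] do not cover any family without a planar graph, so they say nothing about counting the ways to make a graph planar. Second, does the hardness come only from the restriction to one query? Reductions between counting problems routinely use interpolation, and an instance built by a SUM-cross-composition is solved by querying its summands separately. Such compositions therefore give no evidence against *Turing* compression.

We locate the boundary for all minor-closed classes. We also show that the problems beyond it, and even #$k$-Min $(s,t)$-Cut, are hard for every level of the standard hierarchy for Turing kernelization.

### 1.1 Related Work

Jansen and van der Steenhoven [18] gave kernels that preserve the number of minimum solutions. For the decision version of $\mathcal F$-Deletion, Fomin et al. [13] gave polynomial kernels when $\mathcal F$ contains a planar graph. The remaining case is listed as a major open problem in [27], so there is no known decision lower bound for the counting problem to inherit. Our results do not address the decision problem.

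Turing kernels can exist where ordinary kernels are unlikely to, for example for $k$-Path on planar graphs [17]. The usual evidence against them comes from the hierarchy
$$\mathrm{MK}[1]\subseteq \mathrm{WK}[1]\subseteq \mathrm{MK}[2]\subseteq \mathrm{WK}[2]\subseteq\cdots$$
of Hermelin et al. [16], who conjecture that already WK[1] contains problems with no polynomial Turing compression. The lower bounds of Dell and van Melkebeek [12] allow interaction, but only when the total length of all queries is small.

In the algebraic setting, circuits with oracle gates are the $c$-reductions of Bürgisser [9]. Bläser and Engels [7] defined kernelization for families of polynomials by a single substitution.

### 1.2 Our Contribution

**Dichotomy.** Our main theorem classifies the counting problems for all minor-closed classes in three models. In an *algebraic Turing kernel* (Definition 3), the vertices or edges carry indeterminate weights. The total weight of the solutions must be computed by ring operations and by calls to weighted counting instances of size $k^{O(1)}$.

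**Theorem 1.** *Let $\mathcal F$ be a nonempty finite set of graphs. If $\mathcal F$ contains a planar graph, then #$k$-$\mathcal F$-Deletion admits a polynomial compression and an algebraic Turing kernel. Otherwise:*

1. *it admits no polynomial compression, unless* coNP $\subseteq$ NP/poly;
2. *it admits no polynomial Turing compression, unless every problem in $\bigcup_t\mathrm{WK}[t]$ does;*
3. *it admits no algebraic Turing kernel, unless the $n\times n$ permanent has arithmetic circuits of size $2^{O(n^\varepsilon)}$ for every $\varepsilon>0$.*

The positive part extends the compression of [20] to disconnected graphs and to weights, by the same method. The negative part is the main contribution. It covers, for instance, deletion to planar graphs and to every fixed surface.

**Completeness.** Next, we determine the exact status of counting minimum cuts, whose decision version is in P.

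**Theorem 2.** *For every fixed $d\geq 2$, the problems #$k$-Min $(s,t)$-Cut and #$n$-Depth-$d$ SAT are equivalent under polynomial parameter transformations.*

Thus the counting versions of MK[2], MK[3], … collapse to a single level. The transformations of [20] from #$k$-Min $(s,t)$-Cut give the following consequence, which does not use the SUM-conjecture.

**Corollary 1.** *Items 1 and 2 of Theorem 1 also hold for #$k$-Min $(s,t)$-Cut and #$k$-Odd Cycle Transversal.*

**Algebraic Lower Bounds.** Item 2 rests on a hypothesis about kernelization itself, and we do not know how to replace it by a classical one for Boolean algorithms. For algebraic algorithms we can.

**Theorem 3.** *Let $Q$ be #$k$-Min $(s,t)$-Cut, or #$k$-$\mathcal F$-Deletion for a nonempty finite $\mathcal F$ with no planar member. If $Q$ admits an algebraic Turing kernel, then the $n\times n$ permanent has arithmetic circuits of size $2^{O(n^\varepsilon)}$ for every $\varepsilon>0$.*

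We are not aware of an earlier lower bound of this type for adaptive kernels. All our lower bounds remain valid for the larger parameter $k\log|V(G)|$, for which brute force is fixed-parameter tractable. So they do not stem from parameterized intractability.

## 2 Overview of Our Proofs

All lower bounds go through one problem: given $r$ decision trees on $n$ Boolean variables, count the assignments accepted by all of them. The parameter is $n+r$, while the trees may have exponential size.

**Proof of Theorem 2.** We first treat a constant-depth circuit as an oracle and run the proof of Toda's theorem [29]. This expresses its number of satisfying assignments through a verifier that makes only $n^{O(1)}$ table lookups, and each lookup is a decision tree. We then encode the trees by the ideals of a partial order. Every tree node owns an interval of the order, which is divided between its two children. An ideal ends inside the intervals of only one root-to-leaf path per tree, so the corresponding cut is small. Cancellation forces the same assignment along all these paths.

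**Proof of Theorem 1.** If $\mathcal F$ has no planar member, one edge of a suitable fixed graph can be replaced by a planar network. The deletion sets that avoid the fixed graph are then exactly the separators of the network. Counting minimum cuts is easy in such networks [3], so we use the cuts that are not minimum. By duality, they determine the low-order terms of a two-terminal reliability polynomial. A triangle whose edges have the formal probability $3/2$ connects all three of its corners with total weight zero. This turns reliability into a count of simple paths. Finally, one planar path can traverse all the decision trees $n$ times, carrying one bit on each trip.

**Proof of Theorem 3.** When the output of a circuit has degree $r'$, each oracle gate can be replaced by its Taylor polynomial of degree $r'$. These Taylor polynomials are again sums over decision trees. A kernel therefore reduces polynomials of degree $r$ to polynomials of a much smaller degree $r'$, at a cost whose exponent is proportional to $r/r'$. We iterate this a constant number of times.

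## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $[\varphi]\in\{0,1\}$ for the truth value of a statement $\varphi$. For a polynomial $f$, let $f^{\le r}$ be the sum of its terms of total degree at most $r$. Arithmetic circuits use addition, multiplication and constants from $\mathbb C$. Input graphs are simple and undirected.

**Parameterized Counting.** We follow [20]. A *polynomial parameter transformation* (PPT) from $P$ to $Q$ solves an instance $(x,k)$ of $P$ in polynomial time with one query to $Q$, whose parameter is $k^{O(1)}$. It is a *polynomial compression* if the query also has length $k^{O(1)}$. As in [20], the answers of the target problem have length polynomial in the length of the query.

**Problem Definitions.**

- **#$k$-$\mathcal F$-Deletion.** Given $G$ and $k$, count the *deletion sets* of size at most $k$, that is, the sets $S\subseteq V(G)$ such that $G-S$ has no minor in $\mathcal F$. The parameter is $k$.
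- **#$k$-Min $(s,t)$-Cut.** Count the minimum edge cuts between $s$ and $t$. The parameter is their size.
- **#$k$-Odd Cycle Transversal.** Count the sets of at most $k$ vertices whose removal leaves a bipartite graph. The parameter is $k$.
- **#$n$-Depth-$d$ SAT.** Count the satisfying assignments of a depth-$d$ circuit of unbounded fan-in AND and OR gates over literals. The parameter is the number $n$ of variables.

**Tree Systems.** A *tree system* $\mathcal D$ consists of binary decision trees $D_1,\dots,D_r$ on Boolean variables $y_1,\dots,y_n$, where $n,r\ge1$. No variable is queried twice on a root-to-leaf path. Each leaf is labelled by a constant or an indeterminate, and $D_b(y)$ is the label reached on $y$. Let
$$Z(\mathcal D)=\sum_{y\in\{0,1\}^n}\ \prod_{b=1}^r D_b(y).$$
The problem **#Trees** asks for $Z(\mathcal D)$ when all labels are $0$ or $1$. Its parameter is $n+r$.

A tree system has at most $r2^{n+1}$ nodes. Hence every graph $G$ that we build from one has $\log|V(G)|=O(n+r)$, which justifies the remark after Theorem 3.

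**Known Results.** We use the following two propositions.

**Proposition 1 ([12]).** *Let $q\ge3$ and $\varepsilon>0$. Suppose that a polynomial-time algorithm decides satisfiability of $n$-variable $q$-CNF formulas while sending $O(n^{q-\varepsilon})$ bits in total to a computationally unbounded oracle. Then* coNP $\subseteq$ NP/poly.

**Proposition 2 ([16]).** *Every problem in $\bigcup_t\mathrm{WK}[t]$ has a PPT to satisfiability of formulas of some fixed depth, parameterized by the number of variables.*

## 4 Turing Kernelization of Counting Problems

**Definition 1 (Polynomial Turing Compression).** A *polynomial Turing compression* of $P$ solves every instance $(x,k)$ in polynomial time, using adaptive queries of length $k^{O(1)}$ to some fixed problem.

Answers can be requested bit by bit, so for decision problems this is the notion of [16].

**Definition 2 (Universal Problem).** A parameterized counting problem $Q$ is *universal* if, for every $d$, #$n$-Depth-$d$ SAT can be solved in polynomial time with $n^{O(1)}$ queries to $Q$, each with parameter $n^{O(1)}$.

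**Lemma 1.** *Every universal problem $Q$ satisfies items 1 and 2 of Theorem 1.*

*Proof.* If $Q$ has a polynomial compression, apply it to each query of the algorithm for $d=2$. This decides satisfiability of all $n$-variable CNF formulas while sending $O(n^c)$ bits, for a constant $c$. Now use Proposition 1 with $q>\max(c,2)$.

If $Q$ has a polynomial Turing compression, then so does #$n$-Depth-$d$ SAT for every $d$. Item 2 follows from Proposition 2. ∎

We turn to weights. Suppose that every string $x$ lists a ground set $U(x)$, and let $V(x,S)$ be a polynomial-time predicate on subsets $S\subseteq U(x)$. Its *generating polynomial* is
$$\mathrm{Gen}^V_x(w)=\sum_{S:\,V(x,S)}\ \prod_{e\in S}w_e .$$
The graph problems above have this form, and so does the permanent. A *$V$-gate of size $|x|$* evaluates $\mathrm{Gen}^V_x$ at the values of arbitrary earlier gates.

**Definition 3 (Algebraic Turing Kernel).** A problem of this form admits an *algebraic Turing kernel* if there is a polynomial-time predicate $V$ with the following property. The generating polynomial of every instance $(x,k)$ has an arithmetic circuit of size $(|x|+k)^{O(1)}$ that may also contain $V$-gates of size $k^{O(1)}$.

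The predicate $V$ need not be that of the problem itself. The circuit may depend arbitrarily on $(x,k)$, so all combinatorial preprocessing of the graph is free.

## 5 Polynomial Compression for #Planar $\mathcal F$-Deletion

In this section we prove the positive part of Theorem 1. The argument follows [13, 20], and we include it to cover disconnected graphs and weights.

Suppose that $\mathcal F$ contains a planar graph. Then $\mathcal F$-minor-free graphs have treewidth at most a constant $\eta$ [25]. Let $\beta=3(\eta+1)$, and let $h$ bound $|V(F)|+|E(F)|$ for all $F\in\mathcal F$.

Two graphs with ordered boundaries of the same size belong to the same *class* if replacing one by the other, in any graph glued along the boundary, never affects $\mathcal F$-minor-freeness. For boundaries of size at most $\beta$ there are finitely many classes, each definable in monadic second-order logic [10]. Fix a representative of each.

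**The decomposition.** Given $(G,k)$, the approximation algorithm of [14] either shows that the answer is $0$, or finds a set $X$ of size $O(k)$ such that $G-X$ has treewidth at most $\eta$.

Call $x,x'\in X$ *linked* if they are joined by $k+\eta+2$ internally disjoint paths with nonempty interiors in $G-X$, and fix such paths for every linked pair. For every other pair, Menger's theorem gives fewer than $k+\eta+2$ vertices of $G-X$ that meet all such paths. In a rooted tree decomposition of $G-X$ of width at most $\eta$, mark one bag containing each of these vertices, and close the marked nodes under lowest common ancestors. Let $Y$ be the union of $X$ and the marked bags.

Then $|Y|=O(k^3)$. Every component $C$ of $G-Y$ has at most $2(\eta+1)$ neighbors in $Y\setminus X$, and its neighbors in $X$ are pairwise linked.

We *keep* every component that meets one of the fixed paths. Each path meets at most $|Y|+1$ components. In addition, for every $B\subseteq Y$ with $|B|\le\beta$ and every class $\omega$, we keep $k+|Y|+2h$ components $C$ such that $G[C\cup B]$, with boundary $B$, lies in $\omega$. If there are fewer, we keep them all. Let $G'$ be induced by $Y$ and the $k^{O(1)}$ kept components.

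**Lemma 2.** *Let $S\subseteq V(G)$ with $|S|\le k$, and suppose that $G'-S$ is $\mathcal F$-minor-free. Then $|N(C)\setminus S|\le\beta$ for every component $C$ of $G-Y$, and $G-S$ is $\mathcal F$-minor-free.*

*Proof.* Two linked vertices outside $S$ are joined by $\eta+2$ internally disjoint paths in $G'-S$. So they share a bag in any tree decomposition of $G'-S$ of width at most $\eta$. By the Helly property of subtrees, at most $\eta+1$ vertices of $N(C)\cap X$ lie outside $S$. This proves the first claim.

For the second, we may assume that $S\subseteq V(G')$. Suppose that $G-S$ contains a model of some $F\in\mathcal F$. Choose one vertex in each branch set and one edge for each edge of $F$, and retain the at most $2h$ components that meet these choices. Go through the other components, and retain one only if it creates a new connection, inside a branch set, between vertices of $Y$. This happens at most $|Y|$ times, and the restricted branch sets are connected. So there is a model meeting at most $|Y|+2h$ components.

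Let $C$ be one of these components that was not kept, and let $B=N(C)\setminus S$. There is a kept component $C'$, disjoint from $S$ and not yet in use, such that $G[C'\cup B]$ and $G[C\cup B]$ have the same class. Exchanging $C$ for $C'$ preserves the presence of a minor from $\mathcal F$. Repeating this yields such a minor in $G'-S$, a contradiction. ∎

**The kernel and the compression.** Let $C$ be a kept component, $B\subseteq N(C)$ with $|B|\le\beta$, $\omega$ a class, and $i\le k$. Let $t_{C,B,\omega,i}$ be the generating polynomial of the $i$-subsets $S_C\subseteq C$ with $G[(C\setminus S_C)\cup B]\in\omega$. Let $t_i$ be the $i$-th elementary symmetric polynomial in the weights of $V(G)\setminus V(G')$. Since $G[C\cup B]$ has bounded treewidth, dynamic programming [11] constructs circuits for all these polynomials in polynomial time.

By Lemma 2, the generating polynomial of $(G,k)$ is
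$$\sum\ t_i\prod_{v\in S_Y}w_v\prod_{C\text{ kept}}t_{C,\,N(C)\setminus S_Y,\,\omega_C,\,i_C}.$$
The sum is over all $S_Y\subseteq Y$, $i$ and $(\omega_C,i_C)_C$ such that:

- $|S_Y|+i+\sum_Ci_C\le k$;
- $|N(C)\setminus S_Y|\le\beta$ for every kept $C$;
- gluing the representatives of the classes $\omega_C$ to $G[Y\setminus S_Y]$ gives an $\mathcal F$-minor-free graph.

These conditions can be tested in polynomial time [26] from a description $x'$ of length $k^{O(1)}$. So the sum is a single oracle gate, and we have an algebraic Turing kernel.

For the compression, set all weights to $1$. Each input of the gate then has $O(k\log|V(G)|)$ bits. If $\log_2|V(G)|\le|x'|$, then $\mathsf{reduce}$ outputs $x'$ together with these inputs. Otherwise, $\mathsf{lift}$ evaluates the at most $2^{|x'|}\le|V(G)|$ terms itself. This proves the positive part of Theorem 1.

## 6 Universality of #Trees

A *lookup circuit* is a Boolean circuit whose gates compute arbitrary functions, given by truth tables. Its *cost* is the number of its inputs and gates. A related model appears in [15].

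**Observation 1.** *Given a lookup circuit of cost $c$, one can construct in polynomial time an instance of #Trees with $c$ variables and at most $c+1$ trees, whose accepted assignments correspond bijectively to the satisfying inputs.*

Indeed, take a variable for each input and each gate. One tree per gate checks its variable against its table, and one more tree checks the output.

The next proof adapts Toda's argument [29], in the manner of the depth reductions in [1, 4].

**Lemma 3.** *For every $d$, there is a PPT from #$n$-Depth-$d$ SAT to #Trees.*

*Proof.* Rewrite the input circuit $C$ using only NOR gates, with depth $d'\le2d+1$. Number its nodes, including the inputs, by $0,\dots,m-1$. If $m>2^n$, then brute force takes polynomial time, so assume that $m\le2^n$.

A *counter* for a function $f$ is a lookup circuit $\Phi$ with gates of fan-in $O(\log m)$ such that $f(u)=|\{z:\Phi(u,z)=1\}|$. Counters can be combined in three ways:

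- To sum over an argument, make it part of $z$.
- To multiply functions, give them disjoint witnesses.
- To add two functions, use a selector bit and require the unused witness to be zero.

In each case the new cost is linear in the total cost of the operands.

*Step 1: parity.* Let $\ell=\lceil\log_2m\rceil+1$ and $R=6n+6$. A *seed* $\rho$ consists of pairs $(\alpha_i,\gamma_i)\in\mathbb F_{2^\ell}^2$ for $i\in[R]$. Following [2], let $c_{i,h}\in\{0,1\}$ be the inner product of $\alpha_i^h$ and $\gamma_i$, viewed as vectors over $\mathbb F_2$.

For a nonzero $v\in\mathbb F_2^m$, the polynomial $\sum_hv_h\alpha^h$ vanishes on at most half of the field. Hence $\sum_hc_{i,h}v_h$ is odd with probability at least $1/4$, independently for each $i$.

We define functions of a node $g$, an assignment $y$ and a seed $\rho$. Let $f_0(g)$ be the value of $g$ if $g$ is an input, and $0$ otherwise. Let
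$$f_{j+1}(g)=f_0(g)+[g\text{ is a gate}]\prod_{i=1}^R\Big(1+\sum_h[h\text{ feeds }g]\,c_{i,h}\,f_j(h)\Big).$$
The wiring of $C$ and the map $(\alpha_i,\gamma_i,h)\mapsto c_{i,h}$ are tables with $O(\log m)$ inputs. So $f(y,\rho)=f_{d'}(\text{output})$ has a counter of cost $n^{O(d)}$.

Fix $y$. Say that a gate *fails* if the vector $v$ of the true values feeding it is nonzero, but all $R$ sums $\sum_hc_{i,h}v_h$ are even. If no gate fails, then induction on depth gives $f(y,\rho)\equiv C(y)\pmod2$. Some gate fails with probability at most $m(3/4)^R\le2^{-n-2}$.

Let $M$ be the number of pairs $(y,\rho)$ for which $f(y,\rho)$ is odd. Then $M/2^{2\ell R}$ is within $1/4$ of the number of satisfying assignments. It therefore suffices to find $M$.

*Step 2: amplification.* Let $\psi(a)=3a^4+4a^3$. If $a\equiv\epsilon\pmod{2^j}$ with $\epsilon\in\{0,-1\}$, then $\psi(a)\equiv\epsilon\pmod{2^{2j}}$.

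Put $L=n+2\ell R+1$, and obtain $F$ by applying $\psi$ to $f$ exactly $\lceil\log_2L\rceil$ times. Each application multiplies the cost by a constant, so $F$ has a counter of cost $n^{O(d)}$. Moreover,
$$\sum_{y,\rho}F(y,\rho)\equiv-M\pmod{2^L}\qquad\text{and}\qquad 0\le M<2^L.$$
By Observation 1, the sum on the left is the answer to an instance of #Trees with parameter $n^{O(d)}$. ∎

## 7 Completeness of #Min $(s,t)$-Cut

A *network* is an acyclic directed multigraph $\Gamma$ with distinct vertices $s,t$ in which every vertex lies on a directed $s$–$t$ path. An *ideal* is a vertex set $I$ with $s\in I$ and $t\notin I$ that no arc enters. The *width* of $\Gamma$ is the largest number of arcs leaving an ideal. If the arcs have weights, let
$$W(\Gamma)=\sum_{I\text{ ideal}}\ \prod_{e\text{ leaves }I}\mathrm{weight}(e).$$

The correspondence between ideals and minimum cuts is classical [22, 24]. We need a version that controls the cut size.

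**Lemma 4.** *Given a network $\Gamma$, one can compute in polynomial time a graph $G$ whose minimum $(s,t)$-cut size $k$ is at most the width of $\Gamma$, and which has exactly $2^k$ minimum cuts for each ideal. Moreover, $W(\Gamma)$ arises from the generating polynomial of these cuts by substituting $0$, $1$ and arc weights.*

*Proof.* Order the arcs by letting $e<e'$ if the head of $e$ reaches the tail of $e'$. Given an antichain, the vertices that reach one of its tails form an ideal, and every arc of the antichain leaves this ideal. By Dilworth's theorem, we can therefore cover all arcs by $k$ directed $s$–$t$ paths, where $k$ is at most the width.

Let $G_0$ be the undirected multigraph on $V(\Gamma)$ formed by these paths, with a separate copy of an arc for each use. If $s\in I$ and $t\notin I$, then every path crosses the boundary of $I$. All paths cross it exactly once if and only if $I$ is an ideal. As $G_0$ is connected, its minimum cuts correspond bijectively to the ideals.

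Obtain $G$ by subdividing every edge of $G_0$ once. For the last claim, give one half of every edge the weight $0$. Give the other half the weight of its arc on one copy of that arc, and the weight $1$ on all other copies. ∎

**Lemma 5.** *Given a tree system $\mathcal D$, one can construct in polynomial time a network $\Gamma$ of width $O(rn^2)$ with $W(\Gamma)=Z(\mathcal D)$. Every arc weight is $1$, $-1$ or a leaf label.*

*Proof.* Arcs have weight $1$ unless stated otherwise.

*The skeleton.* Every tree node $u$ has a *frame* $(a_u,b_u)$ and $2n$ *literal vertices* $v^u_{i,c}$, for $i\in[n]$ and $c\in\{0,1\}$. It owns the arcs $a_u\to v^u_{i,c}\to b_u$. All roots have the frame $(s,t)$ and share their literal vertices. All other literal vertices are distinct.

If $u$ queries $y_j$, then its children $u0$ and $u1$ have the frames
$$(a_u,\,v^u_{j,1})\qquad\text{and}\qquad(v^u_{j,1},\,b_u),$$
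respectively. A leaf $u$ also owns an arc $a_u\to b_u$ whose weight is its label.

Call $u$ *active* for an ideal $I$ if $a_u\in I$ and $b_u\notin I$. The ideals of the skeleton can be generated from the roots downward, as follows.

- The roots are active.
- The literal vertices of an active node can be placed in $I$ or outside $I$ freely.
- If $u$ is inactive, then all vertices on paths from $a_u$ to $b_u$ lie on the same side of $I$, and the children of $u$ are inactive.
- If $u$ is active and queries $y_j$, then exactly one child is active. It is $u1$ if $v^u_{j,1}\in I$, and $u0$ otherwise.

*Tests.* Let $Q$ be a nonempty set of literal vertices of $u$ and its children. A test at $u$ consists of a new vertex $z$ and some arcs owned by $u$.

- A *NAND test* has arcs $q\to z$ for $q\in Q$, and an arc $z\to b_u$ of weight $-1$.
- An *OR test* has an arc $a_u\to z$ of weight $-1$, and arcs $z\to q$ for $q\in Q$.

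Adding tests preserves the property of being a network. Fix an ideal $I$ of the skeleton, and sum over the possible positions of $z$. If $u$ is inactive, then the position of $z$ is forced and the test contributes the factor $1$.

Suppose that $u$ is active. In a NAND test, $z\notin I$ is always possible and contributes $1$, while $z\in I$ is possible exactly when $Q\subseteq I$ and contributes $-1$. So the factor is $1-[Q\subseteq I]$. Symmetrically, an OR test contributes $1-[Q\cap I=\emptyset]$. Test vertices are pairwise nonadjacent, so these factors multiply.

At every node $u$ and for every $i$, add both tests on $\{v^u_{i,0},v^u_{i,1}\}$. At every node $u$ that queries $y_j$, add NAND tests on
$$\{v^u_{j,c},\ v^u_{i,e},\ v^{uc}_{i,1-e}\}\qquad\text{for all } i\in[n]\text{ and }c,e\in\{0,1\}.$$

The first tests force the literal vertices in $I$ of each active node to encode an assignment. The second tests force the active child to encode the same assignment, and they are automatically passed for the inactive child. So the skeleton ideals that pass all tests correspond bijectively to the assignments $y$. The active leaves are those reached by $y$, and hence $W(\Gamma)=Z(\mathcal D)$.

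Finally, an arc can leave an ideal only if its owner is active. There are at most $r(n+1)$ active nodes, and each owns $O(n)$ arcs. ∎

*Proof of Theorem 2.* Take an instance $\mathcal D$ of #Trees and apply Lemma 5. Replace each arc of weight $0$ by a path of two arcs with weights $1$ and $-1$. This preserves $W$. Then replace each arc of weight $-1$ by $n$ parallel paths, each consisting of two arcs of weight $1$. This has the same effect as changing the weight to $2^n$.

The resulting unweighted network has width $O(rn^3)$. Its number of ideals is congruent to $Z(\mathcal D)$ modulo $2^n+1$. Since $0\le Z(\mathcal D)\le2^n$, Lemma 4 gives a PPT from #Trees to #$k$-Min $(s,t)$-Cut. Together with Lemma 3, this proves one direction.

Conversely, let $G$ have $m$ edges and minimum cut size $k\ge1$. If $\log_2m>k^2$, then the $2^{O(k^2)}|G|^{O(1)}$-time counting algorithm of [6] is polynomial. Otherwise, find edge-disjoint $s$–$t$ paths $P_1,\dots,P_k$. Form the residual digraph by directing these paths from $t$ to $s$ and all other edges both ways.

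A minimum cut contains exactly one edge $a_ib_i$ of each $P_i$, where $a_i$ precedes $b_i$. Such a choice is a cut if and only if no $a_i$ reaches any $b_j$ in the residual digraph. Indeed, no residual arc leaves the source side of a minimum cut. In the other direction, the set of vertices reachable from the $a_i$ contains $s$, avoids $t$, and has exactly the chosen edges on its boundary.

Encode the choice by $k\lceil\log_2m\rceil=O(k^3)$ variables. Forbid each invalid code and each incompatible choice of one or two edges by a clause. The satisfying assignments of this CNF formula correspond bijectively to the minimum cuts. ∎

Corollary 1 follows from Theorem 2, Lemma 1, and the PPT from #$k$-Min $(s,t)$-Cut to #$k$-Odd Cycle Transversal in [20, Section 7].

## 8 Universality of #$\mathcal F$-Deletion

Throughout this section, $\mathcal F$ is nonempty and has no planar member. We reduce tree systems to planar paths, planar paths to connecting edge sets, and connecting edge sets to deletion sets.

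### 8.1 From Tree Systems to Planar Paths

Paths that branch along a tree and merge again also appear in a reduction of Koana and Kumabe [19] for Directed $k$-Path. Our crossing gadget is a variant of the diamond of Papadimitriou and Steiglitz [21].

**Lemma 6.** *Given a tree system $\mathcal D$, one can construct in polynomial time an integer $K=(n+r)^{O(1)}$ and a plane graph $P$ of maximum degree $3$, with vertices $s,t$ of degree $1$ on the outer face, such that*
$$\sum_{\pi}\ \prod_{e\in\pi}x_e=Z(\mathcal D).$$
*Here $\pi$ ranges over the simple $s$–$t$ paths with exactly $K$ edges, and each edge label $x_e$ is $0$, $1$ or a leaf label.*

*Proof.* A *diagram* is a vertical stack of layers connected by noncrossing *wires*. Each layer is a row of *nodes* of the following kinds.

| Node | Wires above | Wires below |
|---|---|---|
| pass | 1 | 1 |
| fork | 1 | 2 |
| join | 2 | 1 |
| crossing | 2 | 2 |

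A *thread* runs from the top to the bottom, and it traverses every crossing that it meets diagonally. Threads are *disjoint* if they share no node. Wires have labels, by default $1$. The weight of a family of threads is the product of the labels of its wires.

*Boxes.* For a decision tree $D$ we construct a diagram $B(D)$. Its top wires, and also its bottom wires, are named $(1,0),(1,1),\dots,(n,0),(n,1)$ from left to right. It has two properties:

- (a) Every thread starts and ends at wires with the same name.
- (b) For every $y$, the families of disjoint threads starting at $(1,y_1),\dots,(n,y_n)$ have total weight $D(y)$.

For a leaf, take two layers of passes, and put the leaf label on the middle wires named $(1,0)$ and $(1,1)$.

Now suppose that the root of $D$ queries $y_j$ and has subtrees $D^0$ and $D^1$. Proceed as follows, filling the layers with passes where needed.

1. Fork every wire into a $0$-copy and a $1$-copy.
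2. Move all $1$-copies to the left of all $0$-copies, and then move all $0$-copies to the left of all $1$-copies. Use only crossings between a $0$-copy and an adjacent $1$-copy.
3. Feed the $c$-copies into $B(D^c)$, with the two boxes side by side. Give the label $0$ to the wire $(j,1-c)$ entering $B(D^c)$.
4. Interleave the outputs, again by crossings between a $0$-copy and a $1$-copy. Join the wires with equal names.

Property (a) is clear. In Step 2, every $0$-copy crosses every $1$-copy, so disjoint threads must all use the same copy $c$. Conversely, threads with distinct names that use the same copy cannot meet outside $B(D^c)$. Step 3 gives the family weight zero unless $c=y_j$. This proves (b) by induction.

Stack $B(D_1),\dots,B(D_r)$, with a layer of $n$ forks above them and a layer of $n$ joins below them. The resulting diagram has polynomial size and $h=O(rn^3)$ layers. Every thread from the $i$-th top wire ends at the $i$-th bottom wire. The families of $n$ disjoint threads have total weight $Z(\mathcal D)$.

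*The graph.* Replace every node by a gadget on seven vertices. Its wires attach to distinct vertices, called *ports*.

- A pass becomes a path whose ends are the ports.
- A fork or a join becomes a path $p_1\cdots p_5$ together with a triangle $p_5bc$. The single wire attaches to $p_1$, and the other two attach to $b$ and $c$.
- A crossing becomes a cycle $u\,a\,a'\,v\,b'\,b$ together with an inner vertex $o$ adjacent to $u$ and $v$. The ports are $a$ (upper left), $a'$ (lower left), $b$ (upper right) and $b'$ (lower right).

In each gadget, the Hamiltonian paths between ports correspond bijectively to the ways in which a thread can traverse the node. For a crossing, such a path must contain $u\,o\,v$, and so it is $a'\,a\,u\,o\,v\,b'\,b$ or $b'\,b\,u\,o\,v\,a'\,a$.

Merge the bottom wires $i$ and $i+1$ into one wire for odd $i<n$. Do the same with the top wires for even $i<n$. Two wire ends remain free, and both lie on the outer face. Let $s$ be the end of the first top wire, and let $t$ be the other one. Put
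$$q=nh,\qquad M=6q+1,\qquad K=M(q+1)+6q.$$
Replace every wire by a path with $M$ edges, and put the label of the wire on one of them. All other edges have label $1$. This is the graph $P$.

An $s$–$t$ path that passes through gadgets $q'$ times has length between $M(q'+1)$ and $M(q'+1)+6q'$. So its length is $K$ if and only if $q'=q$ and every passage is a Hamiltonian path of its gadget.

Such a path visits no gadget twice. It descends along a thread from the first top wire, ascends along a thread to the second top wire, and so on. Conversely, every family of $n$ disjoint threads gives exactly one such path, with the same weight. ∎

### 8.2 From Paths to Connecting Sets

Obtain the plane graph $P^\triangle$ from $P$ by replacing every vertex other than $s$ and $t$ by a triangle. Attach the incident *old* edges to distinct corners. An edge set is *connecting* if it contains an $s$–$t$ path. The two-terminal reliability polynomial of $P^\triangle$ is
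$$\mathrm{Rel}(p)=\sum_{A\text{ connecting}}\ \prod_{e\in A}p_e\prod_{e\notin A}(1-p_e).$$
Provan [23] proved that planar reliability is #P-hard. We need the hardness to reside in terms of low degree.

**Lemma 7.** *Let $\kappa=7K$. Substitute $p_e=zx_e$ for the old edges and $p_e=3/2$ for the triangle edges in $\mathrm{Rel}^{\le\kappa}$. Then the coefficient of $z^K$ is $(3/8)^{K-1}Z(\mathcal D)$.*

*Proof.* First make the substitution in $\mathrm{Rel}$ itself, and write $\tau=3/2$. The subsets of a triangle have total weight $1$. Each singleton has weight $\tau(1-\tau)^2=3/8$, and the subsets with at least two edges have total weight
$$3\tau^2(1-\tau)+\tau^3=0.$$
The latter subsets all connect the three corners. So we may discard them, one triangle at a time, without changing the sum.

In every remaining edge set, all degrees are at most $2$, and the degrees of $s$ and $t$ are at most $1$. Such a set contains at most one $s$–$t$ path, and that path corresponds to a simple path $\pi$ of $P$. For a fixed $\pi$, the choices at the old edges and triangles outside $\pi$ have total weight $1$. Hence
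$$\mathrm{Rel}=\sum_\pi z^{|\pi|}\,(3/8)^{|\pi|-1}\prod_{e\in\pi}x_e .$$
By Lemma 6, the coefficient of $z^K$ is as claimed.

It remains to justify the truncation. By inclusion–exclusion over the $s$–$t$ paths of $P^\triangle$, every monomial of $\mathrm{Rel}(p)$ is the product of the variables of a union of such paths. Every triangle used by this union is incident with one of its old edges. So a monomial with $K$ old edges has at most $6K$ triangle edges, and its degree is at most $\kappa$. ∎

### 8.3 From Connecting Sets to Deletion Sets

We may assume that $P^\triangle$ is connected. Indeed, the components without $s$ can be discarded, and $Z(\mathcal D)=0$ if $t$ lies in one of them.

Add an edge $st$ in the outer face, take the planar dual, and remove the edge dual to $st$. Call the resulting multigraph $N$, and let $u,v$ be the distinct ends of the removed edge. By the duality of cycles and minimal cuts, a set $A$ is connecting in $P^\triangle$ if and only if its dual edges separate $u$ from $v$ in $N$.

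For $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1,\lambda_2\ge2$, obtain the simple graph $N_\lambda$ by placing $\lambda(e)$ subdivision vertices on each edge $e$. Here $\lambda(e)=\lambda_1$ for the duals of old edges, and $\lambda(e)=\lambda_2$ for the duals of triangle edges.

The *skewness* of a graph is the least number of edges whose removal makes it planar. Among all graphs with a minor in $\mathcal F$, fix a graph $H$ of minimum skewness $j$. Since $\mathcal F$ has no planar member, $j\ge1$. Let $H-B$ be planar with $|B|=j$, and choose $e_0\in B$. Obtain $G_\lambda$ from $H-e_0$ and $N_\lambda$ by identifying the ends of $e_0$ with $u$ and $v$.

**Lemma 8.** *A set $S\subseteq V(G_\lambda)\setminus V(H)$ is a deletion set of $G_\lambda$ if and only if it separates $u$ from $v$ in $N_\lambda$.*

*Proof.* If a $u$–$v$ path survives in $N_\lambda-S$, then $G_\lambda-S$ contains a subdivision of $H$, and hence a minor from $\mathcal F$.

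Otherwise, remove the edges of $B\setminus\{e_0\}$ from $G_\lambda-S$. What remains is $H-B$, with one planar graph attached at $u$, another attached at $v$, and some further planar components. This graph is planar. So $G_\lambda-S$ has skewness less than $j$, and it is $\mathcal F$-minor-free by the choice of $H$. ∎

**Lemma 9.** *#$k$-$\mathcal F$-Deletion is universal. Moreover, for every tree system $\mathcal D$, a polynomial-size arithmetic circuit computes $Z(\mathcal D)$ from evaluations of the generating polynomial of the instance $(G_{(2,2)},\kappa)$.*

*Proof.* First let $\mathcal D$ be an instance of #Trees. Delete the edges of $P$ with label $0$ before forming $P^\triangle$. Let $c_{a,b}$ be the number of connecting sets with $a$ old edges and $b$ triangle edges.

If there are $m_1$ old edges and $m_2$ triangle edges, then $\mathrm{Rel}$ specializes to
$$\sum_{a,b}c_{a,b}\,z^a(1-z)^{m_1-a}\,\tau^b(1-\tau)^{m_2-b}.$$
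Its terms of degree at most $\kappa$ depend only on the numbers $c_{a,b}$ with $a+b\le\kappa$. By Lemma 7, it suffices to compute these numbers.

Let $\sigma_i(\lambda)$ be the number of deletion sets of $G_\lambda$ of size exactly $i$ that avoid $V(H)$. Write $\mathrm{del}_i(G)$ for the number of deletion sets of $G$ of size exactly $i$, which is a difference of two oracle answers. By inclusion–exclusion,
$$\sigma_i(\lambda)=\sum_{U\subseteq V(H)}(-1)^{|U|}\,\mathrm{del}_{i-|U|}(G_\lambda-U).$$
So each value $\sigma_i(\lambda)$ takes $O(1)$ queries with parameter at most $i$.

Classify these deletion sets by the set $U$ of original vertices of $N$ that they contain, and the set $A$ of edges on which they contain a subdivision vertex. Lemma 8 gives
$$\sum_i\sigma_i(\lambda)\,\xi^i=\sum_{U,A}\xi^{|U|}\prod_{e\in A}\big((1+\xi)^{\lambda(e)}-1\big),$$
where $U\subseteq V(N)\setminus\{u,v\}$ and $A\subseteq E(N)$ together separate $u$ from $v$.

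The binomial coefficient $\binom{\lambda(e)}{\mu}$ is a polynomial in $\lambda(e)$ with leading term $\lambda(e)^\mu/\mu!$. Hence $\sigma_i$ is a polynomial in $\lambda_1,\lambda_2$ of degree at most $i$, and only $U=\emptyset$ contributes to its part of degree $i$. That part equals the part of degree $i$ of the power series
$$\sum_{a,b}c_{a,b}\,(\exp\lambda_1-1)^a(\exp\lambda_2-1)^b .$$

Interpolate $\sigma_0,\dots,\sigma_\kappa$ on the grid $\{2,\dots,\kappa+2\}^2$. This determines the series up to degree $\kappa$. The summand indexed by $(a,b)$ has lowest term $c_{a,b}\lambda_1^a\lambda_2^b$, so we recover the required numbers in order of increasing $a+b$. We have used $O(\kappa^3)$ queries with parameter at most $\kappa$. Universality now follows from Lemma 3.

For the second claim, keep all edges of $P$. In $G_{(2,2)}$, give a weight $w_e$ to one subdivision vertex of each edge $e$, and the weight $0$ to all other vertices. By Lemma 8, the generating polynomial becomes
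$$g(w)=\sum_{A\text{ connecting},\ |A|\le\kappa}\ \prod_{e\in A}w_e .$$
With $w_e=\sum_{i=1}^\kappa(\xi p_e)^i$, we have
$$\mathrm{Rel}(\xi p)\equiv g(w)\prod_e(1-\xi p_e)\pmod{\xi^{\kappa+1}}.$$
The right side has polynomial degree in $\xi$, so interpolation in $\xi$ computes $\mathrm{Rel}^{\le\kappa}(p)$. By Lemma 7, interpolation in $z$ then computes $Z(\mathcal D)$. ∎

Items 1 and 2 of Theorem 1 follow from Lemmas 1 and 9.

## 9 Lower Bound for Algebraic Turing Kernels

Suppose that one of the problems in Theorem 3 admits an algebraic Turing kernel with predicate $V$. By Lemmas 4 and 5, or by Lemma 9, we obtain the following.

> $(\ast)$ For every tree system $\mathcal D$, the polynomial $Z(\mathcal D)$ has a circuit of size polynomial in the size of $\mathcal D$, whose $V$-gates have size polynomial in the number of trees and Boolean variables.

Call $f$ an *$(m,r)$-polynomial* if $f=Z(\mathcal D)$ for a tree system with at most $m$ Boolean variables and at most $m$ nodes in total, in which at most $r$ trees contain indeterminates. Such a polynomial has degree at most $r$. Let $T(m,r)$ be the maximum complexity of an $(m,r)$-polynomial, measured by ordinary arithmetic circuits.

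**Lemma 10.** *Let $V$ be any fixed polynomial-time predicate. For every $x$, every $a\in\mathbb C^{U(x)}$ and every $r\ge1$, the truncation $\mathrm{Gen}^V_x(a+h)^{\le r}$, as a polynomial in $h$, is an $\big((|x|+r)^{O(1)},r\big)$-polynomial.*

*Proof.* The truncation equals
$$\sum_{S:\,V(x,S)}\ \sum_{A\subseteq S,\ |A|\le r}\ \prod_{e\in S\setminus A}a_e\prod_{e\in A}h_e .$$
Number the ground set starting from $1$. Encode $(S,A)$ by the two characteristic vectors, together with the increasing list $i_1,\dots,i_r$ of the elements of $A$, padded with zeros. A Boolean circuit of bounded fan-in and size $(|x|+r)^{O(1)}$ recognizes the valid encodings. Apply Observation 1 to it.

For every $e$, add a tree that returns $a_e$ if $e\in S\setminus A$, and $1$ otherwise. For every $b\in[r]$, add a tree that reads $i_b$ and returns $h_{i_b}$, or $1$ if $i_b$ is not an element. Only these last $r$ trees contain indeterminates. ∎

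**Lemma 11.** *Assume $(\ast)$. There is an integer $c$ such that, for all $m\ge2$ and $1\le r'\le r\le m$,*
$$T(m,r)\le m^{c\lceil r/r'\rceil}\,T(m^c,r').$$

*Proof.* Let $f$ be an $(m,r)$-polynomial, and put $g=\lceil r/r'\rceil$. We first lower the degree by introducing more indeterminates, as in the polynomial formulations of [5].

Divide the trees that contain indeterminates into at most $r'$ groups of at most $g$ trees. Replace each group by one tree that runs its members consecutively, omitting repeated queries. This tree has at most $m^g$ leaves. Label each of them by a new indeterminate.

The new system defines a polynomial $f'(X)$ of degree at most $r'$. We obtain $f$ from it by substituting, for each new indeterminate, a product of at most $g$ old labels. This takes $m^{O(g)}$ gates.

The new system has size $m^{O(g)}$, but it still has at most $m$ trees and $m$ Boolean variables. So by $(\ast)$, the polynomial $f'$ has a circuit of size $m^{O(g)}$ whose $V$-gates have size $m^{O(1)}$.

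Consider a $V$-gate $\mathrm{Gen}^V_x$ of this circuit, with input polynomials $\varphi=(\varphi_e(X))_e$. Let $a=\varphi(0)$ and $\Theta(h)=\mathrm{Gen}^V_x(a+h)^{\le r'}$. Replace the gate by one that subtracts $a$ from its inputs and applies $\Theta$. Do this for all $V$-gates.

Let $J$ be the ideal of $\mathbb C[X]$ generated by the monomials of degree $r'+1$. The entries of $\varphi-a$ have no constant term, so
$$\Theta(\varphi-a)\equiv\mathrm{Gen}^V_x(\varphi)\pmod J.$$
Polynomial maps preserve congruence modulo $J$. By induction in topological order, every gate therefore keeps its value modulo $J$, however deeply the oracle gates are nested.

By Lemma 10, each $\Theta$ has an ordinary circuit of size at most $T(m^{O(1)},r')$. We thus obtain an ordinary circuit of size $m^{O(g)}\,T(m^{O(1)},r')$ for some polynomial $f''\equiv f'\pmod J$.

As $f'$ has degree at most $r'$, we have $f'=(f'')^{\le r'}$. Computing the homogeneous parts of degree at most $r'$ at every gate multiplies the size by $O((r')^2)$ [28]. This proves the lemma. ∎

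*Proof of Theorem 3.* Fix a positive integer $j$, and let $g=\lceil n^{1/j}\rceil$. Apply Lemma 10 to the perfect matchings of $K_{n,n}$, with $a=0$ and $r=n$. It shows that the permanent is an $(m,g^j)$-polynomial for some $m=n^{O(1)}$ with $m\ge g^j$.

Apply Lemma 11 a total of $j$ times, dividing the second argument by $g$ each time. This gives
$$T(m,g^j)\le m^{(c+c^2+\dots+c^j)\,g}\;T\big(m^{c^j},1\big).$$
An $(m',1)$-polynomial is an affine function of at most $m'$ indeterminates, so $T(m',1)=O(m')$. Hence the permanent has circuits of size $2^{O(n^{1/j}\log n)}$, where the implied constant depends on $j$. Choose $j>1/\varepsilon$. ∎

Theorem 3 contains item 3 of Theorem 1, whose proof is now complete.

## References

1. E. Allender and V. Gore. A uniform circuit lower bound for the permanent. *SIAM J. Comput.*, 1994.
2. N. Alon, O. Goldreich, J. Håstad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Struct. Algorithms*, 1992.
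3. M. O. Ball and J. S. Provan. Calculating bounds on reachability and connectedness in stochastic networks. *Networks*, 1983.
4. R. Beigel and J. Tarui. On ACC. *Comput. Complexity*, 1994.
5. T. Belova, A. Golovnev, A. S. Kulikov, I. Mihajlin and D. Sharipov. Polynomial formulations as a barrier for reduction-based hardness proofs. SODA 2023.
6. P. Bergé, B. Mouscadet, A. Rimmel and J. Tomasik. Fixed-parameter tractability of counting small minimum $(S,T)$-cuts. WG 2019.
7. M. Bläser and C. Engels. Parameterized Valiant's classes. arXiv:1907.12287.
8. M. Cygan et al. *Parameterized Algorithms*. Springer, 2015. (General background.)
9. P. Bürgisser. *Completeness and Reduction in Algebraic Complexity Theory*. Springer, 2000.
10. B. Courcelle and J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
11. B. Courcelle, J. A. Makowsky and U. Rotics. On the fixed parameter complexity of graph enumeration problems definable in monadic second-order logic. *Discrete Appl. Math.*, 2001.
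12. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM*, 2014.
13. F. V. Fomin, D. Lokshtanov, N. Misra and S. Saurabh. Planar $\mathcal F$-Deletion: approximation, kernelization and optimal FPT algorithms. FOCS 2012.
14. A. Gupta, E. Lee, J. Li, P. Manurangsi and M. Włodarczyk. Losing treewidth by separating subsets. SODA 2019.
15. D. Harnik and M. Naor. On the compressibility of NP instances and cryptographic applications. *SIAM J. Comput.*, 2010.
16. D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström and X. Wu. A completeness theory for polynomial (Turing) kernelization. *Algorithmica*, 2015. Preliminary version: arXiv:1110.0976.
17. B. M. P. Jansen. Turing kernelization for finding long paths and cycles in restricted graph classes. arXiv:1402.4718.
18. B. M. P. Jansen and B. van der Steenhoven. Kernelization for counting problems on graphs: preserving the number of minimum solutions. IPEC 2023.
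19. T. Koana and S. Kumabe. On problems exactly as hard as FPT = W[1]. arXiv:2612.10657.
20. D. Lokshtanov, P. Misra, S. Saurabh and M. Zehavi. Kernelization of counting problems. arXiv:2308.02188.
21. C. H. Papadimitriou and K. Steiglitz. On the complexity of local search for the traveling salesman problem. *SIAM J. Comput.*, 1977.
22. J.-C. Picard and M. Queyranne. On the structure of all minimum cuts in a network and applications. *Math. Programming Study*, 1980.
23. J. S. Provan. The complexity of reliability computations in planar and acyclic graphs. *SIAM J. Comput.*, 1986.
24. J. S. Provan and M. O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. *SIAM J. Comput.*, 1983.
25. N. Robertson and P. D. Seymour. Graph minors V. Excluding a planar graph. *J. Combin. Theory Ser. B*, 1986.
26. N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
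27. R. Sharma and M. Włodarczyk. Protrusion decompositions revisited: uniform lossy kernels for reducing treewidth and linear kernels for hitting disconnected minors. arXiv:2601.08424.
28. V. Strassen. Vermeidung von Divisionen. *J. Reine Angew. Math.*, 1973.
29. S. Toda. PP is as hard as the polynomial-time hierarchy. *SIAM J. Comput.*, 1991.
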